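\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of Veronese rigidity]
{A Short Proof of Veronese Rigidity for Maximal Normal Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

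\begin{abstract}
Let $\Sigma$ be a closed almost Hermitian $2n$-manifold or almost
quaternion-Hermitian $4n$-manifold, $n\ge2$, whose fundamental form is
harmonic. Chow and Wan showed that every isometric immersion of $\Sigma$ into
a Euclidean unit ball has maximal normal curvature at least
$\sqrt{2n/(n+1)}$, and that only the Veronese embeddings attain this value. We
give a short, self-contained proof of the full theorem. The bound comes from
one identity, computed in a real eigenbasis of a shape operator. In the
equality case geodesics are circles, and the resulting bound on the extrinsic
diameter determines the second fundamental form. Neither representation
theory nor any classification theorem is used.
\end{abstract}

\maketitle
\tableofcontents

%============================================================
\section{Introduction}
%============================================================

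Gromov \cite{Gromov} asked how much a closed manifold has to bend in order to
fit into a Euclidean ball. For an isometric immersion
$F:(\Sigma^m,g)\looparrowright\overline B^N(1)\subset\RR^N$ with second
fundamental form $A$, the bending is measured by the maximal normal curvature
\[
        \kappa(F)=\max\{|A(v,v)|:\ v\in T\Sigma,\ |v|=1\}.
\]

The least possible value of $\kappa(F)$ was found for tori by Petrunin
\cite{PetruninTori} and for $S^n\times S^1$ by Chodosh and Li
\cite{ChodoshLi}. Veronese embeddings are known to be optimal for the
projective planes \cite{PetruninVeronese} and for $\RR P^3$ \cite{ChowWan3}.
In \cite{ChowWan}, Chow and Wan characterized the Veronese embeddings of
$\CC P^n$ and $\HH P^n$, for every $n\ge2$, as the minimizers among manifolds
with a harmonic fundamental form. The purpose of this note is to prove their
theorem more simply.

\begin{definition}\label{def:structures}
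Let $(\Sigma^m,g)$ be a Riemannian manifold. For an orthogonal almost complex
structure $J_s$, write $\omega_s(X,Y)=\inner{J_sX}{Y}$.
\begin{enumerate}[label=(\roman*)]
\item For $m=2n$, an \emph{almost Hermitian structure} is one such $J_1$. We
put $\FF=\CC$, $p=2$ and $\Psi=\omega_1$.
\item For $m=4n$, an \emph{almost quaternion-Hermitian structure} is a
subbundle of $\End(T\Sigma)$ with local frames of orthogonal almost complex
structures $J_1,J_2,J_3$ such that $J_1J_2=-J_2J_1=J_3$. We put $\FF=\HH$,
$p=4$ and $\Psi=\frac16\sum_s\omega_s\wedge\omega_s$.
\end{enumerate}
In either case $m=pn$, the index $s$ runs from $1$ to $p-1$, and $\Psi$ is a
globally defined $p$-form, the \emph{fundamental form}. The structure is
called \emph{K\"ahler}, respectively \emph{quaternionic-K\"ahler}, when
$\nabla\Psi=0$.
\end{definition}

\begin{theorem}[Chow--Wan \cite{ChowWan}]\label{thm:main}
Let $(\Sigma,g)$ be a closed connected manifold with one of the structures of
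Definition~\ref{def:structures}, where $n\ge2$, and suppose that $\Psi$ is
harmonic. Then every isometric immersion
$F:(\Sigma,g)\looparrowright\overline B^N(1)$ satisfies
\[
        \kappa(F)\ge k:=\sqrt{\frac{2n}{n+1}} .
\]
Moreover, $\kappa(F)=k$ exactly when $\nabla\Psi=0$, the image of $F$ lies in
the unit sphere, and $F$ is congruent to the Veronese embedding
\[
        \CC P^n\subset S^{(n+1)^2-2}(1),
        \qquad\text{respectively}\qquad
        \HH P^n\subset S^{(n+1)(2n+1)-2}(1),
\]
followed by a totally geodesic inclusion of spheres.
\end{theorem}

\subsection{The Bochner term in an eigenbasis}
For the estimate we keep the strategy of \cite{ChowWan}, which combines the
Bochner formula, the Gauss equation, an average over unit tangent vectors, and
the Minkowski identity. The extrinsic form of the Bochner term appears in Savo
\cite{Savo}, and the averaging in Petrunin \cite{PetruninTori}. What changes
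is the algebra. In \cite{ChowWan} a shape operator $S$ is split into three
components over $\CC$ and five over $\HH$, and both the Bochner term and the
spherical average are evaluated component by component. We diagonalize $S$
over $\RR$, with no regard to the $J_s$, and find in both cases that its
Bochner term is
\[
        a(\tr S)^2-c|S|^2+\frac b2\sum_s|[S,J_s]|^2
\]
with explicit positive constants $a,b,c$. This gives the estimate together
with its equality conditions. For related intrinsic integral formulas, see Bor
and Hern\'andez Lamoneda \cite{BorHernandez}.

\subsection{Rigidity from the extrinsic diameter}
The larger saving is in the equality case. The argument of \cite{ChowWan}
uses the classification of complex and quaternionic space forms, Synge's
theorem, the irreducibility of a holonomy representation, a reduction of
codimension, and a parallel isometry of normal bundles. We need none of these.

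As in \cite{ChowWan}, the Codazzi equation gives $\nabla A=0$; in the K\"ahler
case this step goes back to Ferus \cite{Ferus}. Since all normal curvatures
equal $k$, a classical computation (see \cite{Naitoh}) then shows that
geodesics are circles of radius $1/k$. Submanifolds with circular geodesics
were classified by Little \cite{Little} and Sakamoto \cite{Sakamoto}, and the
rigidity proofs in \cite{PetruninVeronese,Mendes,ChowWan3} end by quoting
that classification. We replace it by the following observation. Any two
points of $F(\Sigma)$ lie on one of the circles, so they are at most $2/k$
apart. For the endpoints of two semicircles starting at the same point, in
unit directions $v$ and $w$, this says that
\[
        \inner{A(v,v)}{A(w,w)}\ge k^2/2 .
\]
Taking a trace in $w$ now determines all these inner products, and they turn
out to be those of the Veronese embedding. The circles through a single point
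then sweep out a congruent copy of the Veronese image.

The background we assume consists of the Weitzenb\"ock formula, the Gauss and
Codazzi equations, the fourth moments of the round sphere, the Hopf--Rinow
theorem, and the simple connectivity of $\CC P^n$ and $\HH P^n$.

\subsection{Organization}
Section~\ref{sec:models} describes the Veronese embeddings as unions of
circles. Section~\ref{sec:algebra} contains the pointwise identity. The
estimate is proved in Section~\ref{sec:estimate} and the rigidity in
Section~\ref{sec:rigidity}.

%============================================================
\section{The Veronese models in the unit ball}\label{sec:models}
%============================================================

Let $\mathcal H$ be the space of trace-free Hermitian $(n+1)\times(n+1)$
matrices over $\FF$, with inner product $\operatorname{Re}\tr(C_1C_2)$. Its
dimension is $(n+1)^2-1$ over $\CC$ and $(n+1)(2n+1)-1$ over $\HH$. The
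Veronese embedding of the space $\FF P^n$ of right lines in $\FF^{n+1}$ is
\[
        \Phi:\FF P^n\longrightarrow\mathcal H,\qquad
        \Phi([z])=\frac{\sqrt2}{k}\Bigl(zz^*-\frac{1}{n+1}I\Bigr),
        \qquad |z|=1 .
\]
It takes values in the unit sphere, and it is equivariant under the transitive
action of $U(n+1)$, respectively $Sp(n+1)$. We give $\FF P^n$ the induced
metric, a multiple of the standard one.

Write $\FF^{n+1}=e_0\FF\oplus\FF^n$ and $o=[e_0]$. For a unit vector
$v\in\FF^n$, put
\[
        \widehat v=\frac{1}{\sqrt2}(ve_0^*+e_0v^*),\qquad
        B(v)=\frac{k}{\sqrt2}(vv^*-e_0e_0^*),\qquad
        \sigma_v(t)=\Bigl[e_0\cos\frac{kt}2+v\sin\frac{kt}2\Bigr].
\]
The curves $\sigma_v$ cover $\FF P^n$, and the double-angle formulas give
\begin{equation}\label{eq:model-circles}
        \Phi(\sigma_v(t))
        =\Phi(o)+\frac{\sin kt}{k}\,\widehat v+\frac{1-\cos kt}{k^2}\,B(v).
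\end{equation}
The matrices $\widehat v$ span the off-diagonal blocks of $\mathcal H$, which
form the tangent space at $o$, and the matrices $B(v)$ span the block-diagonal
part. Let $P_v$ be the orthogonal projection onto the line $v\FF$, so that
$|P_vw|=|v^*w|$. For unit vectors $v,w$ we have
\begin{equation}\label{eq:model-gram}
        \inner{\widehat v}{\widehat w}=\inner vw,\qquad
        \inner{\widehat v}{B(w)}=0,\qquad
        \inner{B(v)}{B(w)}=\frac{k^2}{2}\bigl(1+|P_vw|^2\bigr).
\end{equation}
Thus $B(v)$ is the value of the second fundamental form of $\Phi$ on the unit
vector $\widehat v$, and $|B(v)|=k$. By equivariance,
\begin{equation}\label{eq:model-kappa}
        \kappa(\Phi)=k .
\end{equation}
Finally, the standard real orthonormal basis $v_1,\dots,v_m$ of $\FF^n$
satisfies $\sum_iv_iv_i^*=p(I-e_0e_0^*)$. Hence
\begin{equation}\label{eq:model-trace}
        \sum_iB(v_i)=\frac{kp}{\sqrt2}\bigl(I-(n+1)e_0e_0^*\bigr)
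        =-m\,\Phi(o).
\end{equation}

%============================================================
\section{A pointwise identity for the fundamental forms}\label{sec:algebra}
%============================================================

In this section we work in a single tangent space. Vectors are identified with
covectors, increasing wedge products of an orthonormal basis are orthonormal,
and endomorphisms carry the real Hilbert--Schmidt norm. Set
\[
        (a,b)=
        \begin{cases}
        (1,1),&\FF=\CC,\\[2pt]
        \bigl(\frac{2n}{3},\frac{2n+4}{9}\bigr),&\FF=\HH,
        \end{cases}
        \qquad\quad c=a+(p-1)b .
\]
Then $2a/c$ equals $1$ over $\CC$ and $n/(n+1)$ over $\HH$, so in both cases
\begin{equation}\label{eq:constants}
        1+\frac{2a}{c}=\frac{m+2}{m}\,k^2 .
\end{equation}

\begin{lemma}\label{lem:weights}
If $u,v$ are orthonormal, then
\[
        |v\wedge\iota_u\Psi|^2=a-b\sum_s\inner{J_su}{v}^2 .
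\]
\end{lemma}

\begin{proof}
Put $t_s=\inner{J_su}{v}$ and $\tau=\sum_st_s^2$. The left-hand side equals
$|\iota_u\Psi|^2-|\iota_v\iota_u\Psi|^2$, which is $1-\tau$ when $\FF=\CC$.

Let $\FF=\HH$. Since $\iota_u\omega_s=J_su$,
\[
        3\,\iota_v\iota_u\Psi=\sum_st_s\omega_s-\sum_s\beta_s,
        \qquad\text{where }\beta_s=J_su\wedge J_sv .
\]
For $\{r,s,l\}=\{1,2,3\}$, the quaternion relations give
\begin{gather*}
        |\omega_s|^2=2n,\qquad \inner{\omega_r}{\omega_s}=0,\qquad
        \inner{\omega_s}{\beta_s}=t_s,\qquad
        \inner{\omega_s}{\beta_r}=-t_s,\\
        |\beta_s|^2=1,\qquad
        \inner{\beta_r}{\beta_s}
        =-\inner{J_ru}{J_sv}\inner{J_rv}{J_su}=t_l^2 .
\end{gather*}
Therefore
\[
        9\,|\iota_v\iota_u\Psi|^2=2n\tau+2\tau+(3+2\tau)=3+(2n+4)\tau .
\]
Now let $v$ run through an orthonormal basis of $u^\perp$. The numbers $\tau$
add up to $3$, and the numbers $|\iota_v\iota_u\Psi|^2$ add up to
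$3|\iota_u\Psi|^2$ because $\iota_u\Psi$ is a three-form on $u^\perp$. Thus
$27|\iota_u\Psi|^2=3(4n-1)+3(2n+4)$, that is, $|\iota_u\Psi|^2=(2n+1)/3$.
Subtracting $|\iota_v\iota_u\Psi|^2=\frac13+b\tau$ gives $a-b\tau$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $S$ be a symmetric endomorphism, with orthonormal eigenvectors
$e_1,\dots,e_m$ and eigenvalues $\lambda_1,\dots,\lambda_m$. Then
\begin{equation}\label{eq:identity}
        q(S):=\sum_{i\ne j}\lambda_i\lambda_j\,|e_j\wedge\iota_{e_i}\Psi|^2
        =a(\tr S)^2-c|S|^2+\frac b2\sum_s|[S,J_s]|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_{i\ne j}\lambda_i\lambda_j=(\tr S)^2-|S|^2$. Since $J_s$ is skew
and orthogonal, we also have
\[
        \sum_{i\ne j}\lambda_i\lambda_j\inner{J_se_i}{e_j}^2
        =\inner{J_sS}{SJ_s}=|S|^2-\frac12|[S,J_s]|^2 .
\]
Now apply Lemma~\ref{lem:weights} to each pair $e_i,e_j$.
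\end{proof}

%============================================================
\section{Proof of the lower bound in Theorem \ref{thm:main}}
\label{sec:estimate}
%============================================================

Let $H=\tr A$. For a normal vector $\eta$, define the shape operator $A_\eta$
by $\inner{A_\eta X}{Y}=\inner{A(X,Y)}{\eta}$. We write $A_\alpha$ for the
shape operators of an orthonormal normal basis, so that
$|H|^2=\sum_\alpha(\tr A_\alpha)^2$ and $|A|^2=\sum_\alpha|A_\alpha|^2$.

\begin{proposition}\label{prop:estimate}
Under the hypotheses of Theorem~\ref{thm:main}, $\kappa(F)\ge k$. If
$\kappa(F)=k$, then
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} $|A(v,v)|=k$ for every unit tangent vector $v$;
\item\label{E2} $\nabla\Psi=0$, and every shape operator commutes with every
$J_s$;
\item\label{E3} $|F|=1$ and $H=-mF$.
\end{enumerate}
\end{proposition}

\begin{proof}
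We establish three relations and then put them in a chain.

First, with respect to the uniform probability measure on $S^{m-1}$, the mean
of $x_i^2x_j^2$ is $(1+2\delta_{ij})/(m(m+2))$. Averaging
$|A(v,v)|^2=\sum_\alpha\inner{A_\alpha v}{v}^2$ over unit vectors, each term
in an eigenbasis of $A_\alpha$, gives
\begin{equation}\label{eq:average}
        \kappa(F)^2\ge\operatorname*{mean}_{|v|=1}|A(v,v)|^2
        =\frac{|H|^2+2|A|^2}{m(m+2)} .
\end{equation}

Second, let $\varepsilon_i$ and $\iota_i$ denote exterior and interior
multiplication by the vectors $e_i$ of an orthonormal tangent basis, and let
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The Weitzenb\"ock formula reads
\[
        dd^*+d^*d=\nabla^*\nabla+\mathcal R,\qquad
        \mathcal R=-\sum_{i,j}\varepsilon_i\iota_jR(e_i,e_j),
\]
and the Gauss equation reads
\[
        R(X,Y)Z=\sum_\alpha\bigl(\inner{A_\alpha Y}{Z}A_\alpha X
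        -\inner{A_\alpha X}{Z}A_\alpha Y\bigr).
\]
The contribution of one index $\alpha$ to $\mathcal R$ is a contraction, so we
may compute it in a basis with $A_\alpha e_i=\lambda_ie_i$. The $\alpha$-th
term of $R(e_i,e_j)$ then acts on forms as
$\lambda_i\lambda_j(\varepsilon_i\iota_j-\varepsilon_j\iota_i)$. As
$(\varepsilon_i\iota_j)^2=0$ for $i\ne j$, the contribution is
$\sum_{i\ne j}\lambda_i\lambda_j(\varepsilon_j\iota_i)^*(\varepsilon_j\iota_i)$.
Hence $\inner{\mathcal R\Psi}{\Psi}=\sum_\alpha q(A_\alpha)$. Since $\Psi$ is
harmonic, integration and \eqref{eq:identity} yield
\begin{equation}\label{eq:bochner}
        \int_\Sigma\bigl(c|A|^2-a|H|^2\bigr)
        =\int_\Sigma\Bigl(|\nabla\Psi|^2
        +\frac b2\sum_{\alpha,s}|[A_\alpha,J_s]|^2\Bigr)\ge0 .
\end{equation}

Third, integrating $\frac12\operatorname{div}\nabla|F|^2=m+\inner HF$ gives
the Minkowski identity $\int_\Sigma\inner HF=-m\Vol(\Sigma)$. Since $|F|\le1$,
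it follows that
\begin{equation}\label{eq:minkowski}
        \int_\Sigma\bigl(|H|^2-m^2\bigr)
        =\int_\Sigma\bigl(|H+mF|^2+m^2(1-|F|^2)\bigr)\ge0 .
\end{equation}

Applying \eqref{eq:average}, then \eqref{eq:bochner} with
\eqref{eq:constants}, and then \eqref{eq:minkowski}, we obtain
\[
        \kappa(F)^2\Vol(\Sigma)
        \ge\int_\Sigma\frac{|H|^2+2|A|^2}{m(m+2)}
        \ge\frac{k^2}{m^2}\int_\Sigma|H|^2
        \ge k^2\Vol(\Sigma).
\]
If $\kappa(F)=k$, all three inequalities are equalities. By continuity of the
integrands they give \ref{E1}, \ref{E2} and \ref{E3}, in this order.
\end{proof}

%============================================================
\section{Proof of the equality case in Theorem \ref{thm:main}}
\label{sec:rigidity}
%============================================================

Assume that $\kappa(F)=k$, so that \ref{E1}--\ref{E3} hold. We regard
$T_x\Sigma$ as a subspace of $\RR^N$. Differentiating the identity
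$|A(v,v)|^2=k^2|v|^4$ on $T_x\Sigma$ gives
$\inner{A(v,v)}{A(v,w)}=k^2|v|^2\inner vw$. In other words,
\begin{equation}\label{eq:eigenvector}
        A_{A(v,v)}\,v=k^2v\qquad\text{for }|v|=1 .
\end{equation}

\subsection{Circular geodesics}

\begin{lemma}\label{lem:circles}
For every $x\in\Sigma$, every unit vector $v\in T_x\Sigma$ and every
$t\in\RR$,
\begin{equation}\label{eq:circles}
        F(\exp_xtv)=F(x)+\frac{\sin kt}{k}\,v+\frac{1-\cos kt}{k^2}\,A(v,v).
\end{equation}
In particular, $F$ maps each geodesic onto a circle of radius $1/k$.
\end{lemma}

\begin{proof}
Let $W$ be the bundle of symmetric endomorphisms that commute with all the
$J_s$. By \eqref{eq:identity}, a symmetric $S$ lies in $W$ if and only if
$q(S)=a(\tr S)^2-c|S|^2$. This condition involves only $g$ and $\Psi$, which
are parallel. Hence $W$ is invariant under parallel transport.

Let $\eta$ be a local normal field. All shape operators lie in $W$ by
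\ref{E2}, and therefore so does $\nabla_X(A_\eta)-A_{\nabla^\perp_X\eta}$.
Thus, with $J=J_1$, the tensor
\[
        C(X,Y,Z)=\inner{(\nabla_XA)(Y,Z)}{\eta}
        =\bigl\langle\bigl(\nabla_X(A_\eta)-A_{\nabla^\perp_X\eta}\bigr)Y,
        Z\bigr\rangle
\]
satisfies $C(X,JY,Z)=-C(X,Y,JZ)$. By the Codazzi equation $C$ is totally
symmetric, so moving $J$ between any two slots changes the sign. Three moves
give
\[
        C(JX,Y,Z)=-C(X,JY,Z)=C(X,Y,JZ)=-C(JX,Y,Z).
\]
Hence $C=0$ for every $\eta$, that is, $\nabla A=0$.

Now let $\gamma(t)=\exp_xtv$ and $f=F\circ\gamma$. Then
$f''=A(\gamma',\gamma')$, and by \eqref{eq:eigenvector},
\[
        f'''=(\nabla_{\gamma'}A)(\gamma',\gamma')
        -A_{A(\gamma',\gamma')}\gamma'=-k^2f' .
\]
The solution with $f(0)=F(x)$, $f'(0)=v$ and $f''(0)=A(v,v)$ is
\eqref{eq:circles}. It is a circle of radius $1/k$ because $v$ and $A(v,v)/k$
are orthonormal.
\end{proof}

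\subsection{Comparison with the Veronese models}
For a unit vector $v\in T_x\Sigma$, let $P_v$ be the orthogonal projection
onto the $p$-dimensional space $L_v$ spanned by $v$ and the vectors $J_sv$.

\begin{lemma}\label{lem:gram}
For all unit vectors $v,w\in T_x\Sigma$,
\[
        \inner{A(v,v)}{A(w,w)}=\frac{k^2}{2}\bigl(1+|P_vw|^2\bigr).
\]
\end{lemma}

\begin{proof}
Any two points of $\Sigma$ are joined by a geodesic, so by
Lemma~\ref{lem:circles} their images are at most $2/k$ apart. Taking $t=\pi/k$
in \eqref{eq:circles}, we see that $F(\Sigma)$ contains the points
\[
        F(x)+\frac{2}{k^2}A(v,v)\qquad\text{and}\qquad
        F(x)+\frac{2}{k^2}A(w,w).
\]
Hence $|A(v,v)-A(w,w)|\le k$.

Fix $v$ and put $T=A_{A(v,v)}-\frac{k^2}{2}\Id$. This symmetric operator is
positive semidefinite, since for unit $w$ condition \ref{E1} gives
\[
        \inner{Tw}{w}=\inner{A(v,v)}{A(w,w)}-\frac{k^2}{2}
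        =\frac12\bigl(k^2-|A(v,v)-A(w,w)|^2\bigr)\ge0 .
\]
By \eqref{eq:eigenvector} we have $Tv=\frac{k^2}{2}v$, and by \ref{E2} $T$
commutes with the $J_s$. So $T=\frac{k^2}{2}\Id$ on $L_v$. On the other hand,
differentiating $|F|^2=1$ twice along a geodesic gives $\inner{F}{A(v,v)}=-1$.
Since $H=-mF$,
\[
        \tr T=\inner{H}{A(v,v)}-\frac{mk^2}{2}
        =m-\frac{mn}{n+1}=p\,\frac{k^2}{2}.
\]
The $p$ eigenvalues on $L_v$ therefore account for the whole trace. The
remaining eigenvalues are nonnegative, so they vanish. Thus
$T=\frac{k^2}{2}P_v$, which is the claim.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:estimate} gives the lower bound, and by
\eqref{eq:model-kappa} every immersion congruent to $\Phi$ attains it.
Conversely, let $\kappa(F)=k$. We know from \ref{E2} and \ref{E3} that
$\nabla\Psi=0$ and $|F|=1$, so it remains to construct the congruence.

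Fix $x\in\Sigma$. Make $T_x\Sigma$ a right $\FF$-vector space by setting
$v\mathbf i=J_1v$ and, over $\HH$, also $v\mathbf j=J_2v$ and
$v\mathbf k=-J_3v$. An orthonormal $\FF$-basis identifies $T_x\Sigma$
isometrically with $\FF^n$, and $L_v$ with $v\FF$. By \eqref{eq:model-gram}
and Lemma~\ref{lem:gram}, the two families
\[
        \bigl(\widehat v,\ B(v)\bigr)_{|v|=1}\ \text{ in }\mathcal H,
        \qquad
        \bigl(v,\ A(v,v)\bigr)_{|v|=1}\ \text{ in }\RR^N
\]
have the same inner products. The first family spans $\mathcal H$. Hence there
is a linear isometric embedding $Q:\mathcal H\to\RR^N$ with $Q\widehat v=v$
and $QB(v)=A(v,v)$ for all unit $v$. By \eqref{eq:model-trace} and \ref{E3},
\[
        Q\Phi(o)=-\frac1m\sum_iA(v_i,v_i)=-\frac1mH(x)=F(x).
\]
Comparing \eqref{eq:model-circles} with \eqref{eq:circles}, we conclude that
\[
        F(\exp_xtv)=Q\Phi(\sigma_v(t))
        \qquad\text{for all unit $v$ and all $t$.}
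\]
Since $\exp_x$ is onto, $F$ takes values in the embedded submanifold
$Q\Phi(\FF P^n)$. Consequently
\[
        \varphi=(Q\circ\Phi)^{-1}\circ F:\Sigma\longrightarrow\FF P^n
\]
is a smooth local isometry between closed connected $m$-manifolds, and so a
covering map. As $\FF P^n$ is simply connected, $\varphi$ is an isometry. Thus
$F=Q\circ\Phi\circ\varphi$, where $Q$ restricts to a totally geodesic
inclusion of the unit sphere of $\mathcal H$ into $S^{N-1}(1)$.
\end{proof}

\end{document}
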